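\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\rpc}{\operatorname{RPC}}

\begin{document}
\title[Homogeneity implies ultrametricity]{Homogeneity implies ultrametricity in the Edwards-Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nearest-neighbor Gaussian Edwards-Anderson model in a fixed dimension $d\ge3$, at any positive temperature, with nothing added to the Hamiltonian. We show that if the bond overlap is spatially homogeneous, in the sense that the overlaps of two nested cubes of comparable size agree up to an error that is summable over dyadic scales, then the overlap array converges to a Ruelle probability cascade, the same one for all boundary conditions. In particular, it is ultrametric and satisfies all the Ghirlanda-Guerra identities. Conversely, this conclusion forces the error to tend to zero. If the site overlap is also homogeneous, the two overlaps are monotonically related. We do not prove homogeneity at low temperature. The main step, which is unconditional, uses rare patterns in the disorder that compute products of arbitrarily many spins.
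\end{abstract}
\maketitle

\section{Introduction}

In Parisi's theory of spin glasses \cite{mpv}, the equilibrium states are the leaves of a tree, and their weights form a Ruelle probability cascade. For mean-field models this is now a theorem. Panchenko \cite{pan13} deduced it from the Ghirlanda-Guerra identities \cite{gg}, which hold after a small generic perturbation of the Hamiltonian, and Aronow and Lopatto \cite{al} recently removed the perturbation for the Sherrington-Kirkpatrick model.

Whether the Edwards-Anderson (E-A) model \cite{ea} has the same structure is an old question, on which simulations have been read both ways \cite{cggpv,hyd}. It underlies the discussion of the bond overlap in Chatterjee's paper \cite{ch}, whose eighth open problem asks whether the Gibbs average of this overlap is self-averaging. In this article we reduce the question to a property of only two replicas: their overlap should be the same in neighboring regions.

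\subsection{Homogeneity of the overlap}
For a cube $\Lambda\subset\zz^d$, let $E(\Lambda)$ be the set of nearest-neighbor edges with both ends in $\Lambda$, and let $\partial\Lambda$ be the set of vertices of $\Lambda$ with a neighbor outside $\Lambda$. A cube of side $L$ has $L^d$ vertices. For a set $S$ of vertices, and in particular for an edge, write $\sigma_S:=\prod_{x\in S}\sigma_x$. A \emph{boundary condition} is a nonrandom probability measure $w$ on $\{-1,1\}^{\partial\Lambda}$. Fix $\beta\in(0,\infty)$, and let $(g_e)$ be i.i.d.\ standard Gaussian variables. The Gibbs measure is
\[
G_{\Lambda,w}(\sigma):=\frac{w(\sigma|_{\partial\Lambda})}{Z_w(g)}\exp\Bigl(\beta\sum_{e\in E(\Lambda)}g_e\sigma_e\Bigr).
\]
This includes free and fixed boundary conditions. Our results are uniform in $w$, so they also hold when $w$ is random and independent of $(g_e)_{e\in E(\Lambda)}$. This covers the torus. Note that if $\Lambda'\subseteq\Lambda$ is a cube and we condition on the couplings outside $E(\Lambda')$, the marginal on $\Lambda'$ is $G_{\Lambda',w'}$ for some $w'$.

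Let $\sigma^1,\sigma^2,\dots$ be independent samples from the Gibbs measure, and let $\av{\cdot}$ denote their average. Put $q^{a,b}_S:=\sigma^a_S\sigma^b_S$. The bond and site overlaps in a cube $A\subseteq\Lambda$ are
\[
Q^A_{a,b}:=\frac1{|E(A)|}\sum_{e\in E(A)}q_e^{a,b},\qquad R^A_{a,b}:=\frac1{|A|}\sum_{x\in A}\sigma^a_x\sigma^b_x.
\]
We drop the superscript when $A=\Lambda$.

Fix an integer $K\ge2$. Let $B$ be a cube of side $2\ell$ and $B^+$ the concentric cube of side $2K\ell$. Define
\[
\delta_K(\ell):=\sup\ \ee\av{|Q^A_{1,2}-Q^B_{1,2}|},
\]
where the Gibbs measure is $G_{B^+,w}$, and the supremum is over all $w$ and all cubes $A\subset B$ of side $\ell$. We call the bond overlap \emph{homogeneous} if
\begin{equation}\tag{H}\label{H}
\sum_{i\ge1}\delta_K(2^i)<\infty\quad\text{for some }K.
\end{equation}
Homogeneity of the site overlap is defined in the same way.

Any decay like $(\log\ell)^{-1-\epsilon}$ is enough for \eqref{H}. The condition does not ask the overlap to concentrate, and both of the main physical theories lead one to expect it. In the droplet theory \cite{fh}, $Q^A_{1,2}$ and $Q^B_{1,2}$ approach the same constant. In the theory of replica symmetry breaking, they remain random but approach each other \cite{mprrz}, an interface between two overlap values having a cost of order $\ell^{d-5/2}$ \cite{fpv}. These predictions are not rigorous, and \emph{we do not prove \eqref{H} at low temperature}.

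\subsection{Ultrametricity in the E-A model}
For a probability measure $\zeta$ on $[0,1]$, let $\rpc(\zeta)$ be the law of the overlap array of the Ruelle probability cascade in which a single overlap has law $\zeta$ (see Theorem \ref{pan}).

\begin{thm}\label{main}
Let $d\ge3$ and $\beta\in(0,\infty)$, and suppose that the bond overlap is homogeneous. Then there is a probability measure $\zeta$ on $[0,1]$, depending only on $d$ and $\beta$, such that for any sequence of cubes with sides tending to infinity and any boundary conditions, the array $(Q_{a,b})$ converges in law under $\ee\av{\cdot}$ to $\rpc(\zeta)$. In particular, for every $\epsilon>0$ and every continuous $\psi$,
\begin{gather*}
\ee\av{1\{Q_{2,3}<\min(Q_{1,2},Q_{1,3})-\epsilon\}}\to0,\\
\var\av{\psi(Q_{1,2})}\to\tfrac13\var_\zeta(\psi).
\end{gather*}
\end{thm}

Thus a condition on pairs of replicas determines the joint law of any number of them, up to the single measure $\zeta$. It also shows that the averaged overlap distribution has a limit, with no passage to subsequences. The last display says that, under \eqref{H}, the self-averaging asked about in \cite{ch} holds for two replicas with the same couplings exactly when $\zeta$ is a point mass. The theorem does not say whether $\zeta$ is a point mass.

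Up to the rate of decay, the hypothesis is necessary.

\begin{thm}\label{converse}
Suppose that $\ee\av{Q_{1,2}^2}$ has the same limit along all sequences of growing cubes and boundary conditions. Then $\delta_K(\ell)\to0$ for every $K$.
\end{thm}

Without any hypothesis, Theorem \ref{main} gives the following alternative.

\begin{cor}
For every $d\ge3$ and $\beta\in(0,\infty)$, either the conclusion of Theorem~\ref{main} holds, or for every $K$ we have $\delta_K(\ell)\ge(\log\ell)^{-2}$ for infinitely many $\ell$.
\end{cor}

\subsection{The site overlap}
A second prediction of the mean-field theory is that different definitions of the overlap order pairs of states in the same way.

\begin{thm}\label{site}
Let $d\ge3$ and $\beta\in(0,\infty)$, and suppose that both overlaps are homogeneous. Then the array $(Q_{a,b},R_{a,b}^2)$ converges in law, and the limit does not depend on the cubes or the boundary conditions. In the limit, $(R_{a,b}^2)$ is the overlap array of a Ruelle probability cascade, and any two points $(q,r)$ and $(q',r')$ in the support of $(Q_{1,2},R_{1,2}^2)$ satisfy $(q-q')(r-r')\ge0$.
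\end{thm}

\subsection{Earlier work}
For the unperturbed model in fixed dimension, Contucci and Giardin\`a \cite{cg} proved the Ghirlanda-Guerra identities that are linear in the new overlap, on average over the temperature, and Arguin and Damron \cite{ad} proved stochastic stability. Such identities do not imply ultrametricity. The average of two independent cascades satisfies them, and it is not ultrametric unless one of the two is trivial. For the same reason \eqref{H} cannot imply ultrametricity for abstract reasons, since it passes to a pair of noninteracting copies of the model. The geometry of the lattice has to be used.

Contucci, Mingione and Starr \cite{cms} obtained all the identities, and ultrametricity, after adding a generic perturbation. Aronow, Lopatto, Marinari and Parisi \cite{almp} proved, without a perturbation and in a Gaussian field, that overlaps of windows of bounded diameter converge to the mean-field cascade as $d\to\infty$. Parisi and Ricci-Tersenghi \cite{prt} argued that ultrametricity should follow from stochastic stability together with the equivalence of all overlaps. In Theorem \ref{site}, a monotone relation between the overlaps is part of the conclusion.

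Two tools are borrowed. The first is that the disorder, conditioned on a replica, is strongly log-concave. This fact, and its use to decorrelate local functions of the gauge-transformed couplings from overlaps, appear in \cite{almp} and the works cited there. The second is that pair interactions on a lattice can simulate arbitrary spin systems; see e.g.\ \cite{dc}.

\subsection{Unsolved questions}
\begin{enumerate}
\item Prove \eqref{H} at low temperature, at least when $d$ is large.
\item Close the gap between Theorems \ref{main} and \ref{converse}, by showing that $\delta_K(\ell)\to0$ is sufficient.
\item Decide whether $\zeta$ can be nondegenerate.
\end{enumerate}

Section \ref{sketch} outlines the argument, and Section \ref{proofs} contains the proofs.

\section{Proof sketches}\label{sketch}

\subsection{Identities in a prescribed environment}
Every finite pattern of couplings occurs, approximately, at a positive fraction of the locations in a large cube. Using log-concavity, we show that prescribing the couplings on a fixed finite set, at a random location, does not change the limiting law of the global overlaps. Moreover, each edge $e$ of the pattern gives a Ghirlanda-Guerra identity for the variable $q_e$.

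\subsection{Patterns that multiply spins}
We need identities for all powers of the overlap, that is, for products $q_{e_1}\cdots q_{e_p}$. We therefore look for a pattern with an edge $e$ such that $\sigma_e=\sigma_{e_1}\cdots\sigma_{e_p}$. The difficulty is that the edges $e_i$ must lie in an ordinary piece of the model, where there is no room for wires to reach them. So we clear out a large region, build inside it a magnified copy of a box of the lattice, and join this copy to the surrounding lattice along one face. The magnified box has room for wires, and they do not change its Gibbs measure. This is where $d\ge3$ is used.

\subsection{From a window to the whole system}
The result is an identity for every power of $Q^A$, where $A$ is a window in the magnified box. A chain of growing cubes joins $A$ to the bulk and avoids the cleared region. By \eqref{H}, we may replace $Q^A$ by $Q$, and Panchenko's theorem applies.

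\section{General results and proofs}\label{proofs}

We use the following two known theorems.

\begin{thm}[\cite{pan13}; \cite{panbook}, Chapter 2]\label{pan}
Let $(X_{a,b})_{a,b\ge1}$ be a random symmetric positive semidefinite array with unit diagonal, whose law is invariant under finite permutations of the indices. Suppose that for all $n\ge2$, all bounded measurable functions $f$ of $(X_{a,b})_{a,b\le n}$ and all bounded measurable $\psi$,
\begin{equation}\label{GG}
n\,\ee f\psi(X_{1,n+1})=\ee f\;\ee\psi(X_{1,2})+\sum_{a=2}^n\ee f\psi(X_{1,a}).
\end{equation}
Then almost surely $X_{1,2}\ge0$ and $X_{2,3}\ge\min(X_{1,2},X_{1,3})$. The law of the array is determined by the law $\zeta$ of $X_{1,2}$, and is $\rpc(\zeta)$.
\end{thm}

\begin{thm}[see \cite{bgl}, Chapters 4, 5 and 9]\label{lc}
Let $\mu$ be a probability measure on $\rr^N$ with density proportional to $e^{-|u|^2/2-V(u)}$, where $V$ is convex. If $\Phi$ is $\kappa$-Lipschitz, then $\var_\mu\Phi\le\kappa^2$, and for every probability measure $\nu$,
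\[
\Bigl|\int\Phi\,d\nu-\int\Phi\,d\mu\Bigr|\le\kappa\sqrt{2H(\nu\,|\,\mu)},
\]
where $H$ denotes relative entropy.
\end{thm}

Throughout, $\Lambda$ is a cube of side $L$, and limits are taken along an arbitrary sequence of cubes and boundary conditions with $L\to\infty$. We say that a quantity has a \emph{universal limit} if it converges to a limit that does not depend on this sequence. Condition \eqref{H} is not used until Subsection \ref{link}.

\subsection{Concentration of local averages}
Let $W$ be a finite set of edges of $\zz^d$. Let $X_\Lambda$ be the set of $x\in\zz^d$ such that all endpoints of edges in $x+W$ lie in $\Lambda\setminus\partial\Lambda$. For a bounded Lipschitz function $\phi:\rr^W\to\rr$ and $u\in\rr^{E(\Lambda)}$, let
\[
\Phi_\Lambda(u):=\frac1{|X_\Lambda|}\sum_{x\in X_\Lambda}\phi\bigl((u_{x+e})_{e\in W}\bigr).
\]
Write $g\sigma$ for the vector $(g_e\sigma_e)_{e\in E(\Lambda)}$.

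\begin{lmm}\label{conc}
There is a number $c(\phi)$ such that
\[
\lim_{L\to\infty}\sup_w\ee\av{|\Phi_\Lambda(g\sigma^1)-c(\phi)|}=0.
\]
\end{lmm}

\begin{proof}
Constants $C$ may depend on $d$, $\beta$, $W$ and $\phi$, and $L$ is large. Each partial derivative of $\Phi_\Lambda$ is bounded by $CL^{-d}$, so $\Phi_\Lambda$ is $CL^{-d/2}$-Lipschitz.

For a boundary condition $v$, let $\mu_v$ be the probability measure with density proportional to
\[
\exp\Bigl(-\frac{|u|^2}2+\beta\sum_eu_e-\log Z_v(u)\Bigr).
\]
Given $\sigma^1=\tau$, the vector $g\tau$ has law $\mu_v$ with $v(\eta)=w(\eta\,\tau|_{\partial\Lambda})$. This follows from Bayes' formula and the identity $Z_w(u\tau)=Z_v(u)$. Since $\log Z_v$ is convex, Theorem~\ref{lc} gives $\var_{\mu_v}\Phi_\Lambda\le CL^{-d}$.

Next we compare the means for two boundary conditions $v$ and $v'$. Let $Y(u):=2\beta\sum|u_e|$, where the sum is over the edges that meet $\partial\Lambda$. Changing the boundary spins changes $\beta\sum_eu_e\sigma_e$ by at most $Y$, and hence $|\log Z_v-\log Z_{v'}|\le Y$. Since $|\partial_e\log Z_v|\le\beta$, integration by parts gives
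\[
\int u_e^2\,d\mu_v\le1+2\beta\int|u_e|\,d\mu_v,
\]
so that $\int|u_e|\,d\mu_v\le C$. Therefore
\[
H(\mu_v\,|\,\mu_{v'})+H(\mu_{v'}\,|\,\mu_v)=\int(\log Z_{v'}-\log Z_v)\,d(\mu_v-\mu_{v'})\le CL^{d-1}.
\]
By Theorem \ref{lc}, the two means differ by at most $CL^{-1/2}$. So there is a number $c_L$ such that for all $w$,
\begin{equation}\label{cl}
\ee\av{|\Phi_\Lambda(g\sigma^1)-c_L|}\le CL^{-1/2}.
\end{equation}

Finally, pack $\Lambda$ with a grid of cubes $\Lambda'$ of a large side $m\le L$. Then $\Phi_\Lambda$ differs from the average of the $\Phi_{\Lambda'}$ by at most $C(1/m+m/L)$. Applying \eqref{cl} in each $\Lambda'$, conditionally on the other couplings, we get
\[
|c_L-c_m|\le C(m^{-1/2}+m/L).
\]
Letting $L\to\infty$ and then $m\to\infty$ shows that $c_L$ converges.
\end{proof}

\subsection{Identities in a prescribed environment}
For $j\in\rr^W$, let $\ee_j\av{\cdot}$ refer to the following model. A point $x$ is chosen uniformly from $X_\Lambda$, the couplings on $x+W$ are set equal to $j$, and the other couplings are standard Gaussian. Local quantities are read at their translates by $x$. For example, $q_e$ stands for $q_{x+e}$.

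From now on, $f$ is a Lipschitz function of the global overlaps $(Q_{a,b},R_{a,b})_{a,b\le n}$. For an expectation $\ee_*$ and an array $k=(k^{a,b})$, define
\[
\Delta_*(k):=n\,\ee_*\av{fk^{1,n+1}}-\ee_*\av f\,\ee_*\av{k^{1,2}}-\sum_{a=2}^n\ee_*\av{fk^{1,a}}.
\]
We write $\Delta(k)$ for this quantity in the original model.

\begin{lmm}\label{local}
For every $j\in\rr^W$ and $e\in W$, we have $\ee_j\av f-\ee\av f\to0$ and $\Delta_j(q_e)\to0$, and $\ee_j\av{q_e^{1,2}}$ has a universal limit.
\end{lmm}

\begin{proof}
Let $\mathcal P$ be the set of all vectors $(\tau_e)_{e\in W}$ arising from spin configurations $\tau$. For $\eta\in\mathcal P$, let
\[
h_L(j,\eta):=\ee_j\av{f\,1\{\sigma^1_e=\eta_e\text{ for all }e\in W\}},
\]
and let $h^0_L$ be the same function with $f$ replaced by $1$. Flipping a set of spins in all replicas, together with the couplings on the boundary of this set, preserves the overlaps. If the set is disjoint from $\partial\Lambda$, it also preserves the Gibbs weights. As the Gaussian couplings are symmetric, it follows that $h_L(j,\eta)=h_L(j\eta,\mathbf1)$. Hence, with $\gamma$ the standard Gaussian measure on $\rr^W$,
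\[
\ee\av{f\,\Phi_\Lambda(g\sigma^1)}=\sum_{\eta\in\mathcal P}\int\phi(j\eta)h_L(j,\eta)\,d\gamma(j)=|\mathcal P|\int\phi(u)h_L(u,\mathbf1)\,d\gamma(u).
\]
The same holds for $h^0_L$. By Lemma \ref{conc}, for every bounded Lipschitz $\phi$,
\[
\int\phi\,h_L^0(\cdot,\mathbf1)\,d\gamma\to\frac{c(\phi)}{|\mathcal P|},\qquad\int\phi\,\bigl(h_L-\ee\av f\,h_L^0\bigr)(\cdot,\mathbf1)\,d\gamma\to0.
\]
The functions $h_L$ and $h_L^0$ and their first two derivatives in $j$ are bounded uniformly in $L$. By the Arzel\`a-Ascoli theorem, $h^0_L$ and its first derivatives have universal limits at every point, while $h_L-\ee\av f\,h_L^0$ and its first derivatives tend to zero at every point.

Summing over $\eta$ gives $\ee_j\av f-\ee\av f\to0$. Summing with the weights $\eta_e$ and differentiating in $j_e$, we have
\begin{align*}
\frac{\partial}{\partial j_e}\sum_\eta\eta_eh_L(j,\eta)&=\beta\,\ee_j\Bigl\langle f\Bigl(1+\sum_{a=2}^nq_e^{1,a}-nq_e^{1,n+1}\Bigr)\Bigr\rangle,\\
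\frac{\partial}{\partial j_e}\sum_\eta\eta_eh^0_L(j,\eta)&=\beta\bigl(1-\ee_j\av{q_e^{1,2}}\bigr).
\end{align*}
The second line has a universal limit. The first line minus $\ee\av f$ times the second tends to zero, which gives $\Delta_j(q_e)\to0$.
\end{proof}

\subsection{Patterns that multiply spins}
Let $d\ge3$. For positive integers $\rho$ and $M>2\rho$, define the following subsets of $\zz^d$:
\[
P:=\{0\}\times[-\rho,\rho]^{d-1},\quad F:=[1,2\rho]\times[-\rho,\rho]^{d-1},\quad U:=[1,M]\times[-M,M]^{d-1}.
\]
The next lemma says that any finite network can be built in $U$ and attached to $P$.

\begin{lmm}\label{minor}
Let $V$ be a finite set containing $P$. For all large $M$ there are disjoint connected sets $B_v\subset U\cup P$, $v\in V$, such that $B_v\cap P=\{v\}\cap P$, and such that any two of these sets are joined by a lattice edge inside $U$.
\end{lmm}

\begin{proof}
Give the elements of $V$ distinct heights $h(v)\in\{1,\dots,|V|\}$, in such a way that $h(v)>h(v')$ whenever $v,v'\in P$ and $v_2<v_2'$. Let $m:=\binom{|V|}2$. For every $v$, put in $B_v$ the \emph{spine}
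\[
\{(h(v),t,0,\dots,0):\rho+1\le t\le\rho+1+m\}.
\]
If $v\in P$, add the \emph{column} $\{(s,v_2,\dots,v_d):0\le s\le h(v)\}$ and the \emph{arm} $\{(h(v),t,v_3,\dots,v_d):v_2\le t\le\rho+1\}$. Add also a shortest lattice path from the end of the arm to the point $(h(v),\rho+1,0,\dots,0)$.

Apart from the columns, pieces that belong to different elements have different first coordinates. The columns are disjoint from one another and lie in $\{x_2\le\rho\}$, so they can meet only arms. The column of $v'\ne v$ could meet the arm of $v$ only if $v_2'>v_2$ and $h(v')\ge h(v)$, which has been excluded.

Now enumerate the pairs $\{v,v'\}$. For the $t$th pair, add to $B_v$ the segment
\[
\{(s,\rho+1+t,1,0,\dots,0):s\text{ between }h(v)\text{ and }h(v')\}.
\]
These segments are disjoint from one another and from all earlier pieces. One end of the segment is adjacent to the spine of $v$, and the other to the spine of $v'$. Any $M>\max(|V|,2\rho,\rho+1+m)$ will do.
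\end{proof}

Given $\rho$, choose $b\ge1$ with $2^{b+1}>|F|$, and take $b+1$ new symbols $y_0,\dots,y_b$. Apply Lemma \ref{minor} with $V:=P\cup F\cup\{y_0,\dots,y_b\}$. This fixes $M$. Let $W$ be the set of lattice edges with at least one end in $U$.

The \emph{cavity model} is the E-A model on the subgraph of $\Lambda$ obtained by deleting the vertices of $x+(U\setminus F)$, where $x$ is uniform in $X_\Lambda$. All its couplings are standard Gaussian. The box $x+F$ projects into the cavity and is attached to the rest of the lattice along $x+P$. Denote expectations in this model by $\ee_\circ\av{\cdot}$. Global overlaps are averages over the remaining edges or sites, and local quantities are again read at their translates by $x$.

\begin{prop}\label{cavity}
For every $S\subseteq F$ of even cardinality, $\ee_\circ\av f-\ee\av f\to0$ and $\Delta_\circ(q_S)\to0$, and $\ee_\circ\av{q_S^{1,2}}$ has a universal limit.
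\end{prop}

\begin{proof}
Since $q_\emptyset=1$ and $\Delta_\circ(1)=0$, we may assume that $S$ is nonempty. Fix $z\in S$ and let $T:=S\setminus\{z\}$. For $s\in\{-1,1\}^V$, put
\[
D(s):=\sum_{v\in T}s_v-\sum_{k=0}^b2^ks_{y_k}.
\]
The second sum takes each odd value between $-2^{b+1}$ and $2^{b+1}$ exactly once, and $|T|$ is odd. So every configuration on $P\cup F$ has exactly one extension to $V$ with $D=0$. Modulo $4$, the first sum equals $|T|-1+s_T$ and the second equals $s_{y_0}+2$. Hence there is a sign $\kappa$, depending only on $|T|$, such that
\begin{equation}\label{parity}
D(s)=0\quad\Longrightarrow\quad s_zs_{y_0}=\kappa s_S.
\end{equation}

Fix real numbers $g'_e$ for the lattice edges of $F\cup P$ that have at least one end in $F$, and let $H'(s):=\sum g_e's_e$. For $\lambda>0$, the function $H'(s)-\lambda D(s)^2$ is a constant plus a linear combination of products $s_vs_{v'}$. Define $j=j(\lambda,g')\in\rr^W$ as follows. Put the coupling $\lambda^2$ on the edges of a spanning tree of each $B_v$. For each pair $\{v,v'\}$, select one edge joining $B_v$ to $B_{v'}$ inside $U$, and give it the coefficient of $s_vs_{v'}$ in $H'-\lambda D^2$. Put zero on all the other edges of $W$.

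The weight $\exp(\beta\sum_{e\in W}j_e\sigma_e)$ depends only on the spins in $U\cup P$. A disagreement along a tree edge costs a factor $e^{-2\beta\lambda^2}$, whereas the selected edges contribute $e^{O(\lambda)}$. Therefore, after division by a constant that does not depend on $\sigma$, the weight converges as $\lambda\to\infty$ to
\[
1\{\sigma\text{ takes a constant value }s_v\text{ on each }B_v\}\;1\{D(s)=0\}\;e^{\beta H'(s)}.
\]
There are finitely many configurations on $U\cup P$, and the limit has positive total mass for each configuration on $P$. So the Gibbs measure converges in total variation, uniformly in $L$, $x$, $w$ and the couplings outside $x+W$.

Under the limiting measure, the spins outside $U$ together with $(s_v)_{v\in F}$ follow the Gibbs measure of the cavity model with the couplings $g'$. Indeed, the variables $s_{y_k}$ are determined uniquely, and the unused spins of $U$ contribute a constant factor. The global overlaps of the two models differ by $O(L^{-d})$. If $e$ is the edge selected for the pair $\{z,y_0\}$, then \eqref{parity} shows that $q_e^{a,a'}=s^a_Ss^{a'}_S$, which is the variable $q_S^{a,a'}$ of the cavity model.

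Apply Lemma \ref{local} to $j(\lambda,g')$ and this edge. Since the convergence in $\lambda$ is uniform in $L$, the three assertions hold in the cavity model conditionally on $g'$. Now integrate over standard Gaussian $g'$, using dominated convergence. The product term in $\Delta_\circ$ causes no difficulty, because by the first assertion its factor involving $f$ may be replaced by $\ee\av f$, which does not depend on $g'$.
\end{proof}

\subsection{From a window to the whole system}\label{link}
Assume \eqref{H} and write $\delta$ for $\delta_K$. For a power of two $s\ge2$ and $a\in\zz$, define the cube
\[
A(s,a):=[a+1,a+s]\times[-s/2+1,s/2]^{d-1}.
\]
Given $i\ge1$, let $\ell:=2^i$, $\rho:=2K\ell$ and $A:=A(\ell,0)\subset F$.

\begin{lmm}\label{chain}
In the cavity model with this value of $\rho$,
\[
\limsup_{L\to\infty}\ee_\circ\av{|Q^A_{1,2}-Q_{1,2}|}\le\epsilon_i:=(8K+1)\sum_{k\ge i}\delta(2^k).
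\]
The analogous bound holds for the site overlap if it is homogeneous.
\end{lmm}

\begin{proof}
Condition on $x$ and take it as the origin. The \emph{cost} of passing from one cube to another is the $L^1$ distance between their overlaps. Call a cube $B$ of side $2s$ \emph{safe} if $B^+$ lies in $\Lambda$ and does not meet $U\setminus F$. Conditioning on the couplings outside $E(B^+)$, we see that passing between a safe $B$ and any of its subcubes of side $s$ costs at most $\delta(s)$.

Fix a small $\theta>0$, and let $s_*$ be the power of two in $(\theta L,2\theta L]$. With probability $1-O(\theta)$, the origin is at distance more than $10Ks_*$ from $\Lambda^c$. We assume this from now on. Distances are in the supremum norm.

The cubes $A(s,a)$ and $A(s,a-s)$ both lie in $A(2s,a-s)$. If $s=\ell$ and $a\le0$, the enlargement of the last cube lies in $F\cup\{x_1\le0\}$, by the choice of $\rho$. So we can pass from $A$ to $A(\ell,-2K\ell)$ in $2K$ steps, at a total cost of at most $4K\delta(\ell)$. For general $s$ and $a\le-2Ks$, the enlargement lies in $\{x_1\le0\}$. So we can pass from $A(s,-2Ks)$ to $A(s,-4Ks)$, and then to $A(2s,-4Ks)$, at a cost of at most $(4K+1)\delta(s)$. Doing this for $s=\ell,2\ell,\dots$, we reach $A_*:=A(s_*,-4Ks_*)$ at a total cost of at most $\epsilon_i$.

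Consider the translates of $A_*$ by $s_*\zz^d$ that are at distance more than $2Ks_*$ from both the origin and $\Lambda^c$. They form a rectangular block of cubes with a block in its interior removed. This family contains $A_*$, is connected under adjacency along faces, and has $O(\theta^{-d})$ members. For large $L$, any two adjacent members lie in a safe cube of side $2s_*$, because the cavity has bounded size. Since $\delta(s_*)\to0$, the cost of passing from $A_*$ to any member tends to zero. The members contain all but a fraction $O(\theta)+o(1)$ of the edges and sites of $\Lambda$. Hence the $\limsup$ is at most $\epsilon_i+O(\theta)$, and we let $\theta\to0$. The proof for the site overlap is identical.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $p\ge1$, and take $i$, $\rho$ and $A$ as above. Expanding the power,
\[
(Q^A_{a,b})^p=\frac1{|E(A)|^p}\sum_{e_1,\dots,e_p\in E(A)}q^{a,b}_{e_1\triangle\cdots\triangle e_p}.
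\]
Each symmetric difference is an even subset of $F$. By Proposition \ref{cavity} and linearity, $\Delta_\circ((Q^A)^p)\to0$, and $\ee_\circ\av{(Q^A_{1,2})^p}$ has a universal limit $m_{p,i}$.

By Lemma \ref{chain}, we may replace $(Q^A)^p$ by $Q^p$, with an error whose $\limsup$ in $L^1$ is at most $p\epsilon_i$. The resulting expressions involve only Lipschitz functions of global overlaps. So the first assertion of Proposition \ref{cavity} allows us to replace $\ee_\circ$ by $\ee$. We conclude that
\[
\limsup|\Delta(Q^p)|\le2np\|f\|_\infty\epsilon_i,\qquad\limsup|\ee\av{Q_{1,2}^p}-m_{p,i}|\le p\epsilon_i.
\]
By \eqref{H}, $\epsilon_i\to0$ as $i\to\infty$. Thus $\Delta(Q^p)\to0$, and every moment of $Q_{1,2}$ has a universal limit. In particular, $Q_{1,2}$ converges in law to a measure $\zeta$ that depends only on $d$ and $\beta$.

Any subsequential limit of the array is positive semidefinite, has unit diagonal, and is invariant in law under permutations. It satisfies \eqref{GG} for Lipschitz $f$ and polynomial $\psi$, and hence for all bounded measurable $f$ and $\psi$. By Theorem \ref{pan}, its law is $\rpc(\zeta)$. This proves the convergence and the ultrametricity.

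For the last claim, write $\psi_{a,b}:=\psi(Q_{a,b})$ in the limit. Equation \eqref{GG} with $n=2$ and $n=3$ gives
\[
2\,\ee\psi_{1,2}\psi_{1,3}=(\ee\psi_{1,2})^2+\ee\psi_{1,2}^2,\qquad3\,\ee\psi_{2,3}\psi_{1,4}=(\ee\psi_{1,2})^2+2\,\ee\psi_{1,2}\psi_{1,3}.
\]
The limit of $\var\av{\psi(Q_{1,2})}$ is $\ee\psi_{2,3}\psi_{1,4}-(\ee\psi_{1,2})^2$, which therefore equals $\frac13\var_\zeta(\psi)$. \qed

\subsection{Proof of Theorem \ref{site}}
Increasing $K$ can only decrease $\delta_K$, so we may use the same $K$ for both overlaps. For integers $p,k\ge0$, the array $(Q^A)^p(R^A)^{2k}$ is an average of arrays $q_S$ with $S\subseteq F$ even. The preceding proof shows that $\Delta(Q^pR^{2k})\to0$ and that $\ee\av{Q_{1,2}^pR_{1,2}^{2k}}$ has a universal limit. So any subsequential limit satisfies \eqref{GG} for the array of pairs $(Q_{a,b},R_{a,b}^2)$, and the law $\pi$ of one pair is universal. Theorem \ref{pan} applies to each of the arrays $Q$, $R^2$ and $(Q+R^2)/2$.

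The rest is Panchenko's synchronization argument \cite{pan15}. Suppose that $(q,r)$ and $(q',r')$ lie in the support of $\pi$, with $q<q'$ and $r>r'$. By \eqref{GG} with $n=2$, with positive probability the pair for the replicas $1,2$ is near $(q,r)$ and the pair for $1,3$ is near $(q',r')$. By the ultrametricity of $Q$ and of $R^2$, the pair for $2,3$ is then near $(q,r')$. But $q+r'<\min(q+r,q'+r')$, which contradicts the ultrametricity of the sum.

So the support of $\pi$ is totally ordered, and on it both coordinates are Lipschitz functions of their sum. The law of the array of pairs is therefore determined by $\pi$ and by the law of the array of sums. Both are universal. \qed

\subsection{Proof of Theorem \ref{converse}}
Let $v$ be the common limit. For a cube of side $m$, let $\eta(m):=\sup_w|\ee\av{Q_{1,2}^2}-v|$, so that $\eta(m)\to0$. Take $A\subset B$ as in the definition of $\delta_K(\ell)$, and drop the replica indices. Pack $B$ with a grid of cubes $C_1,\dots,C_N$ of side $m$, and let $\bar Q$ be the average of the $Q^{C_k}$. Then $\bar Q=Q^B+O(1/m+m/\ell)$, and
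\begin{align*}
\frac1N\sum_k\ee\av{(Q^{C_k}-\bar Q)^2}&=\frac1N\sum_k\ee\av{(Q^{C_k})^2}-\ee\av{\bar Q^2}\\
&\le\eta(m)+\eta(2\ell)+O(1/m+m/\ell).
\end{align*}
Up to an error $O(1/m+m/\ell)$, the overlap $Q^A$ is the average of the $Q^{C_k}$ with $C_k\subset A$. For large $\ell$, these are at least a fraction $2^{-d-1}$ of all the cubes. By Jensen's inequality,
\[
\limsup_{\ell\to\infty}\delta_K(\ell)^2\le C(\eta(m)+1/m),
\]
where $C$ depends only on $d$. Letting $m\to\infty$ finishes the proof. \qed

\end{document}
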